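\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of global existence and uniqueness for the stochastic heat equation with super-linear drift on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Salins' existence and uniqueness theorems for the stochastic heat equation on $\R^d$ with additive noise and a super-linear drift of Osgood type. One application of Jensen's inequality produces a supersolution of the mild equation, and the solution is a monotone limit below it. Uniqueness holds because the terms of a convergent Feynman--Kac series tend to zero. Several of the original hypotheses on the drift are not needed.
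\end{abstract}

\section{Introduction}\label{S:intro}

We give new proofs of the theorems of Salins \cite{salins} on global solutions to
\begin{equation}\label{eq:SPDE}
\frac{\partial u}{\partial t}(t,x)=\frac12\Delta u(t,x)+f(u(t,x))+\sigma\dot W(t,x),\qquad x\in\R^d.
\end{equation}
The drift may be super-linear, but $|f(r)|\le h(|r|)$ for a positive, increasing, convex function $h$ that obeys Osgood's condition \cite{osgood}
\begin{equation}\label{eq:osgood}
\int_0^\infty\frac{dr}{h(r)}=+\infty.
\end{equation}
A typical case is $f(r)=r\log(e+|r|)$.

Condition \eqref{eq:osgood} says that the ordinary differential equation
\begin{equation}\label{eq:ode}
\vartheta(t,r)=r+\int_0^t h(\vartheta(s,r))\,ds
\end{equation}
does not explode. Its solution, which increases in both variables, is
\[
\vartheta(t,r)=H^{-1}(H(r)+t),\qquad H(r):=\int_0^r\frac{dy}{h(y)}.
\]
For a heat equation with unbounded data, Osgood's condition need not give even local existence \cite{lrs}. Unboundedness cannot be avoided in \eqref{eq:SPDE}, because the noise typically creates peaks of order
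\[
\rho_0(x):=\sqrt{\log(e+|x|^2)}.
\]

On bounded domains, the link between Osgood's condition and explosion of stochastic heat equations was developed by Fern\'andez Bonder and Groisman \cite{bg}, Dalang, Khoshnevisan and Zhang \cite{dkz}, and Foondun and Nualart \cite{fn}. On the real line, Shang and Zhang \cite{sz} treated drifts of order $r\log r$ with a bounded noise coefficient. For additive noise, Salins \cite{salins} reached every dimension and much faster drifts, under a double exponential bound on $\vartheta$.

Later work on the whole space concerns multiplicative noise and does not contain these theorems. Chen and Huang \cite{ch} and Chen, Foondun, Huang and Salins \cite{cfhs} study solutions that stay bounded in space. Joseph and Ovhal \cite{jo} allow unbounded solutions when $d=1$ and the drift has order $r\log r$. The only earlier proof we know of the results below is the one in \cite{salins}.

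That proof divides the solution by a dynamic weight, which is built from the larger function $h_\alpha(r)=h(r^\alpha)/r^{\alpha-1}$. The quotient is regularized with resolvents, and its spatial maximum is differentiated in time. An inequality for $h$ of a product closes the estimate, and a solution is extracted by compactness.

Our main observation is that no quotient is needed if the random size of the noise is put \emph{inside} the flow $\vartheta$. Suppose that the solution of the linear equation is bounded by $M\rho_0$, and let $B$ be a Brownian motion. Then
\begin{equation}\label{eq:weight}
\rho(t,x):=\EB\,\vartheta\bigl(t,\,2M\rho_0(x+B(t))\bigr)
\end{equation}
is a supersolution of the mild equation itself, noise included. The a priori bound becomes $|u|\le\rho$, and it is proved by a one-line induction on Picard iterates. We then truncate the positive and negative parts of $f$ separately, which makes the approximations monotone. Neither $u$ nor $\rho$ is differentiated. No subsequence is chosen, so the solution is adapted and is defined for all times at once.

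Even for the linear heat equation, uniqueness requires a growth restriction \cite{tych}. In \cite{salins} it is proved in the class $|u|\le Ce^{|x|^\nu}$ by a weighted $L^2$ estimate and a second resolvent regularization. We instead iterate Duhamel's formula for the difference of two solutions.

Several ingredients are borrowed. Averaging an ODE flow over Brownian motion and applying Jensen's inequality is Salins' idea: his weight is \eqref{eq:weight} with $h_\alpha$ in place of $h$ and without the factor $2M$. Supersolutions of the integral equation were used for deterministic problems by Weissler \cite{weissler} and by Robinson and Sier\.z\k{e}ga \cite{rs}. Monotone approximation of the drift with two indices is familiar from Gy\"ongy and Pardoux \cite{gp} and Manthey and Zausinger \cite{mz}. The passage from weak to mild solutions follows Walsh \cite{walsh}, and the series in the uniqueness proof is the classical Feynman--Kac expansion, as in \cite{khas}. We prove what we need of all of these. Apart from textbook facts, we quote only the continuity of the stochastic convolution and Fernique's theorem.

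Section \ref{S:assum} states the results and Section \ref{S:examples} illustrates them. Section \ref{S:conv} bounds the solution of the linear equation, and Section \ref{S:weight} shows that $\rho$ is a supersolution. Section \ref{S:determ} solves the equation for a fixed path of the noise. Existence follows in Section \ref{S:exist}, and uniqueness is proved in Section \ref{S:uniq}.

\section{Assumptions and the results}\label{S:assum}

\begin{assumption}\label{A:f}
The drift $f:\R\to\R$ has the following properties.
\begin{enumerate}
\item On each interval $[-R,R]$ it is Lipschitz with constant $L(R)$, where $L$ is nondecreasing.
\item $|f(r)|\le h(|r|)$ for a nondecreasing convex $h:[0,\infty)\to(0,\infty)$ that satisfies \eqref{eq:osgood}.
\item For each $T>0$ there are $\nu_T\in(0,2)$ and $C_T>0$ with
\begin{equation}\label{eq:growth}
\vartheta(T,r)\le C_T\exp(\exp(r^{\nu_T})),\qquad r>0.
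\end{equation}
\end{enumerate}
\end{assumption}

\begin{remark}
In \cite{salins}, $h$ must also be twice differentiable, strictly convex and of polynomial growth, and the functions $h_\alpha$ must be convex on $[1,\infty)$. We drop these conditions. The remaining assumptions are unchanged.
\end{remark}

\begin{assumption}\label{A:noise}
$\dot W$ is a centered Gaussian noise with covariance $\delta(t-s)\Lambda(x-y)$. Here $\Lambda$ is positive and positive definite, and its Fourier transform $\mu$ satisfies, for some $\eta\in(0,1)$,
\[
\int_{\R^d}\frac{\mu(d\xi)}{1+|\xi|^{2(1-\eta)}}<+\infty.
\]
\end{assumption}

\begin{assumption}\label{A:init}
The initial condition $u_0$ is continuous and $u_0/\rho_0$ is bounded.
\end{assumption}

Let $G(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$. Let $B$ be an auxiliary standard Brownian motion in $\R^d$. We write $\EB$ for expectation over $B$ alone, and $\Pro$, $\E$ for the noise. The heat semigroup and the Duhamel operator are
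\[
S(t)\phi(x):=\EB\,\phi(x+B(t)),\qquad JF(t):=\int_0^tS(t-s)F(s)\,ds,
\]
where $F(s)=F(s,\cdot)$. Both preserve order. The constant $C$ may change from line to line.

\begin{definition}
A \emph{global mild solution} is a real-valued random field $u$ such that, almost surely, on all of $[0,\infty)\times\R^d$,
\begin{equation}\label{eq:mild}
u=z+Jf(u),
\end{equation}
where
\begin{equation}\label{eq:z}
\begin{split}
z(t,x)&:=S(t)u_0(x)+Z(t,x),\\
Z(t,x)&:=\sigma\int_0^t\int_{\R^d}G(t-s,x-y)\,W(dy\,ds).
\end{split}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
If Assumptions \ref{A:f}--\ref{A:init} hold, then \eqref{eq:SPDE} has a continuous, adapted, global mild solution $u$. Almost surely, for every $T>0$ there is a finite $M$ such that $|u|\le\rho$ on $[0,T]\times\R^d$, with $\rho$ as in \eqref{eq:weight}. Moreover, $|u(t,x)|e^{-|x|^\nu}$ is bounded there for every $\nu>0$.
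\end{theorem}

Uniqueness needs control of the Lipschitz constants.

\begin{assumption}\label{A:Lip}
For some $\e\in(0,1)$, $L(R)=o\bigl((\log R)^{1+\e}\bigr)$ as $R\to\infty$.
\end{assumption}

\begin{definition}
Write $\langle\phi,\psi\rangle=\int_{\R^d}\phi\psi\,dx$. A jointly measurable random field $u$ is a \emph{weak solution} on $[0,T]$ if, for each $t\le T$ and $\phi\in C_c^2(\R^d)$, almost surely
\begin{align*}
\langle u(t)-u_0,\phi\rangle={}&\int_0^t\Bigl(\langle u(s),\tfrac12\Delta\phi\rangle+\langle f(u(s)),\phi\rangle\Bigr)ds\\
&+\sigma\int_0^t\int_{\R^d}\phi(x)\,W(dx\,ds).
\end{align*}
\end{definition}

This definition cannot see spatial null sets. We therefore identify two weak solutions if, for each $t$, they almost surely agree for almost every $x$. Continuous fields with this property are indistinguishable.

\begin{theorem}\label{thm:uniq}
Let Assumptions \ref{A:f}--\ref{A:Lip} hold, and fix $T>0$ and $0<\nu<2/(1+\e)$. Any two weak solutions on $[0,T]$ coincide if both satisfy
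\begin{equation}\label{eq:class}
\Pro\Bigl(\sup_{t\in[0,T]}\sup_{x\in\R^d}|u(t,x)|e^{-|x|^\nu}<+\infty\Bigr)=1.
\end{equation}
In particular, every $\nu\in(0,2)$ is allowed when Assumption \ref{A:Lip} holds for all $\e\in(0,1)$.
\end{theorem}

\section{Examples}\label{S:examples}

The two motivating drifts of \cite{salins} have explicit flows. For $f(r)=r\log(e+|r|)$, take
\[
h(r)=(r+e)\log(r+e),\qquad \vartheta(t,r)=(r+e)^{e^t}-e.
\]
For $f(r)=r\log(e^e+|r|)\log\log(e^e+|r|)$, put $y=r+e^e$ and take
\[
h(r)=y\log y\,\log\log y,\qquad \vartheta(t,r)=\exp\bigl((\log y)^{e^t}\bigr)-e^e.
\]
In both cases \eqref{eq:growth} holds with any $\nu_T>0$, and Assumption \ref{A:Lip} holds with any $\e$.

\section{Stochastic convolution}\label{S:conv}

The field $Z$ is centered and Gaussian, and its law is invariant under spatial shifts. Under Assumption \ref{A:noise} it has a version that is continuous in $(t,x)$ \cite{ss}, and we use this version. Fernique's theorem \cite{fernique} states that a centered Gaussian element $X$ of a separable Banach space satisfies $\E\exp(a\|X\|^2)<\infty$ for some $a>0$.

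\begin{lemma}\label{lem:z}
Almost surely, the field $z$ in \eqref{eq:z} is continuous, and for every $T>0$ there is $M\in(0,\infty)$ such that
\begin{equation}\label{eq:z-bound}
|z(t,x)|\le M\rho_0(x),\qquad t\in[0,T],\ x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat each integer $T$. Note that $\rho_0\ge1$ and that $\rho_0$ is $1$-Lipschitz. Hence $S(t)u_0(x)$ is continuous by dominated convergence, and it is bounded in absolute value by $C(\rho_0(x)+\EB|B(T)|)\le C\rho_0(x)$.

For $k\in\mathbb Z^d$, let $X_k$ be the maximum of $|Z|$ on $[0,T]\times(k+[0,1]^d)$. These variables have the same law. By Fernique's theorem, for some $a>0$ the sum
\[
Y:=\sum_{k\in\mathbb Z^d}(e+|k|^2)^{-d}\exp(aX_k^2)
\]
has finite mean, so it is almost surely finite. Each term is at most $Y$, which gives $aX_k^2\le\log Y+d\rho_0(k)^2$. Finally, $\rho_0(k)\le(1+\sqrt d)\rho_0(x)$ for $x\in k+[0,1]^d$.
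\end{proof}

\section{The weight}\label{S:weight}

Fix $M>0$ and put $g:=2M\rho_0$, so that \eqref{eq:weight} reads $\rho(t)=S(t)[\vartheta(t,g)]$.

\begin{proposition}\label{prop:super}
For all $T>0$ and $\nu\in(0,1]$ there is a constant $C$ such that
\begin{equation}\label{eq:rho-growth}
\rho(t,x)+h(\rho(t,x))\le Ce^{|x|^\nu},\qquad t\in[0,T],\ x\in\R^d.
\end{equation}
Moreover,
\begin{equation}\label{eq:super}
M\rho_0+Jh(\rho)\le\rho.
\end{equation}
\end{proposition}

\begin{proof}
Since $\nu_T<2$, we have $g(x)^{\nu_T}=o(\log|x|)$ as $|x|\to\infty$. So \eqref{eq:growth} gives $\vartheta(T,g(x))\le Ce^{|x|^\nu}$ for every $T$. A bound of this form is preserved by $S(t)$, uniformly on bounded time intervals, because $|x+y|^\nu\le|x|^\nu+|y|^\nu$. This bounds $\rho$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
h(\rho(t))\le S(t)\bigl[h(\vartheta(t,g))\bigr].
\end{equation}
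By \eqref{eq:ode} and monotonicity, $h(\vartheta(t,g))\le\vartheta(T+1,g)$ for $t\le T$. This bounds $h(\rho)$ and proves \eqref{eq:rho-growth}.

Now take $r=g$ in \eqref{eq:ode} and apply $S(t)=S(t-s)S(s)$. Tonelli's theorem and \eqref{eq:jensen} give
\[
\rho(t)=S(t)g+\int_0^tS(t-s)S(s)\bigl[h(\vartheta(s,g))\bigr]ds\ \ge\ S(t)g+Jh(\rho)(t).
\]
With probability at least $1/2$ we have $x\cdot B(t)\ge0$, and then $|x+B(t)|\ge|x|$. Therefore $S(t)g\ge g/2=M\rho_0$.
\end{proof}

\section{Deterministic forcing}\label{S:determ}

In this section $z$ is a fixed continuous function on $[0,\infty)\times\R^d$ that satisfies \eqref{eq:z-bound} for every $T$, with $M$ depending on $T$. On $[0,T]\times\R^d$, $\rho$ denotes the weight built from that $M$.

Let $b:\R\to\R$ be bounded and $\lambda$-Lipschitz. The Picard iterates
\begin{equation}\label{eq:picard}
u^0:=z,\qquad u^{k+1}:=z+Jb(u^k)
\end{equation}
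are continuous, and $|u^{k+1}-u^k|\le\|b\|_\infty\lambda^kt^{k+1}/(k+1)!$ by induction. They therefore converge to a continuous solution $u_b$ of $u_b=z+Jb(u_b)$.

\begin{lemma}\label{lem:lip}
Let $b$ and $c$ be bounded Lipschitz functions.
\begin{enumerate}
\item[(i)] If $|b(r)|\le h(|r|)$ for all $r$, then $|u_b|\le\rho$ on $[0,T]\times\R^d$.
\item[(ii)] If $b\le c$, then $u_b\le u_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:super}, $|u^0|\le\rho$, and $|u^k|\le\rho$ implies
\[
|u^{k+1}|\le M\rho_0+Jh(\rho)\le\rho.
\]

(ii) This is the usual comparison principle. Put $w:=u_b-u_c=JF$, where $F:=b(u_b)-c(u_c)$ is bounded. If $b$ is $\lambda$-Lipschitz, then $F\le b(u_b)-b(u_c)\le\lambda|w|$, so $F+\lambda w\le2\lambda w^+$. By Fubini's theorem,
\[
\int_0^t\lambda e^{\lambda s}S(t-s)w(s)\,ds=\int_0^t(e^{\lambda t}-e^{\lambda r})S(t-r)F(r)\,dr.
\]
Rearranging,
\[
e^{\lambda t}w(t)=\int_0^te^{\lambda s}S(t-s)\bigl(F(s)+\lambda w(s)\bigr)ds\le2\lambda\int_0^te^{\lambda s}\|w^+(s)\|_\infty\,ds.
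\]
Gr\"onwall's inequality gives $w^+=0$.
\end{proof}

\begin{theorem}\label{thm:determ}
The equation $u=z+Jf(u)$ has a continuous solution on $[0,\infty)\times\R^d$ such that, for every $T$, $|u|\le\rho$ on $[0,T]\times\R^d$.
\end{theorem}

\begin{proof}
Split $f=f^+-f^-$ into positive and negative parts, and define
\[
f_{m,n}:=\chi_mf^+-\chi_nf^-,\qquad \chi_n(r):=\min\{1,(n-|r|)^+\}.
\]
Each $f_{m,n}$ is bounded and Lipschitz, and $|f_{m,n}|\le|f|$. The family is nondecreasing in $m$ and nonincreasing in $n$. By Lemma \ref{lem:lip}, the solutions $u_{m,n}:=u_{f_{m,n}}$ are monotone in the same way, and $|u_{m,n}|\le\rho$ on $[0,T]\times\R^d$. Hence the pointwise limit
\begin{equation}\label{eq:limit}
u:=\lim_{n\to\infty}\lim_{m\to\infty}u_{m,n}
\end{equation}
exists for all times and obeys the same bound.

Since $f^\pm$ are continuous and $\chi_n=1$ on $[1-n,n-1]$, we have $\lim_n\lim_mf_{m,n}(u_{m,n})=f(u)$ pointwise. Also $|f_{m,n}(u_{m,n})|\le h(\rho)$ and $Jh(\rho)\le\rho<\infty$. Applying dominated convergence twice in $u_{m,n}=z+Jf_{m,n}(u_{m,n})$ yields $u=z+Jf(u)$.

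For continuity, note that $|f(u)|\le Ce^{|x|}$ on $[0,T]\times\R^d$ by \eqref{eq:rho-growth}. For $\delta>0$, the function $\int_0^{(t-\delta)^+}S(t-s)f(u(s))\,ds$ avoids the singularity of $G$ and is continuous in $(t,x)$ by dominated convergence. It differs from $Jf(u)$ by at most $C\delta e^{|x|}$, so $Jf(u)$ is continuous too.
\end{proof}

\section{Existence of a mild solution -- Proof of Theorem \ref{thm:main}}\label{S:exist}

By Lemma \ref{lem:z}, Theorem \ref{thm:determ} applies to almost every path of the field $z$ in \eqref{eq:z}. It gives a continuous solution of \eqref{eq:mild} with $|u|\le\rho$, and the growth bound follows from \eqref{eq:rho-growth}. The iterates \eqref{eq:picard} are continuous and, by induction, adapted to the completed filtration of the noise. Pointwise limits preserve adaptedness, so each $u_{m,n}$ is adapted, and so is the limit \eqref{eq:limit}. \qed

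\section{Uniqueness of the weak solution -- Proof of Theorem \ref{thm:uniq}}\label{S:uniq}

We first check Duhamel's formula for the linear equation.

\begin{lemma}\label{lem:duhamel}
Let $w$ and $F$ be measurable on $[0,T]\times\R^d$, with $|w|+|F|\le Ce^{|x|^\beta}$ for some $\beta\in(0,2)$. Put $\ell_s(\phi):=\langle w(s),\frac12\Delta\phi\rangle+\langle F(s),\phi\rangle$. Suppose that, for almost every $t$,
\begin{equation}\label{eq:weak-diff}
\langle w(t),\phi\rangle=\int_0^t\ell_s(\phi)\,ds\qquad\text{for all }\phi\in C_c^\infty(\R^d).
\end{equation}
Then $w=JF$ almost everywhere.
\end{lemma}

\begin{proof}
By smooth cutoffs and dominated convergence, \eqref{eq:weak-diff} extends to smooth $\phi$ for which $\phi$, $\nabla\phi$ and $\Delta\phi$ are $O(e^{-c|x|^2})$ for some $c>0$.

Fix a time $t$ at which \eqref{eq:weak-diff} holds, let $\phi\in C_c^\infty(\R^d)$, and set $\phi_s:=S(t-s)\phi$. Then $\dot\phi_s=-\frac12\Delta\phi_s$. The function $\phi_s$ and each of its derivatives have Gaussian decay, uniformly in $s\in[0,t]$. Substitute $\phi=\phi_s+\int_s^t\dot\phi_r\,dr$ in the right side of \eqref{eq:weak-diff}. Then use Fubini's theorem, followed by \eqref{eq:weak-diff} at time $r$:
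\begin{align*}
\langle w(t),\phi\rangle&=\int_0^t\ell_s(\phi_s)\,ds+\int_0^t\int_0^r\ell_s(\dot\phi_r)\,ds\,dr\\
&=\int_0^t\ell_s(\phi_s)\,ds-\int_0^t\langle w(r),\tfrac12\Delta\phi_r\rangle\,dr\\
&=\int_0^t\langle F(s),\phi_s\rangle\,ds=\langle JF(t),\phi\rangle.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $u_1,u_2$ be weak solutions that satisfy \eqref{eq:class}, and put
\[
w:=u_1-u_2,\qquad F:=f(u_1)-f(u_2),\qquad\beta:=\nu(1+\e)<2.
\]
By \eqref{eq:class} and Assumption \ref{A:Lip}, almost surely there is a finite $K$ with
\[
|w|\le Ke^{|x|^\nu},\qquad|F|\le V|w|,\qquad\text{where }V(x):=K(1+|x|^\beta).
\]
The noise cancels in the difference, so the identity in \eqref{eq:weak-diff} holds almost surely for each $t$ and $\phi$. For each ball of integer radius centered at the origin, choose a countable $C^2$-dense set of test functions supported in it. By density and Fubini's theorem, almost every path satisfies \eqref{eq:weak-diff} for almost every $t$. Fix such a path.

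Lemma \ref{lem:duhamel} gives $|w|\le A|w|$ almost everywhere, where $A\psi:=J(V\psi)$. The operator $A$ has a nonnegative kernel, so $|w|\le A^n|w|$ almost everywhere for all $n$. Fix $(t,x)$, and write $X_s:=x+B(s)$ and $R:=\max_{s\le T}|X_s|$. By the Markov property,
\begin{align*}
A^n|w|(t,x)&=\EB\int_{0<s_1<\dots<s_n<t}|w(t-s_n,X_{s_n})|\prod_{i=1}^nV(X_{s_i})\,ds_1\cdots ds_n\\
&\le K\,\EB\left[e^{R^\nu}\,\frac{\bigl(KT(1+R^\beta)\bigr)^n}{n!}\right].
\end{align*}
The sum of these bounds over $n$ is at most $K\,\EB\exp\bigl(R^\nu+KT(1+R^\beta)\bigr)$. This is finite, because $\nu<\beta<2$ and $R$ has Gaussian tails by the reflection principle. Hence $A^n|w|\to0$ pointwise, and $w=F=0$ almost everywhere.

The right side of \eqref{eq:weak-diff} now vanishes for every $t$. So for each fixed $t\le T$, almost surely $u_1(t,x)=u_2(t,x)$ for almost every $x$.
\end{proof}

\end{document}
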